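\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\chat}{\widehat{\mathbb{C}}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\la}{\lambda}
\newcommand{\st}{\mathfrak{s}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Robust bifurcations and wandering domains]{Robust bifurcations and wandering domains beyond finite type}
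\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Astorg, Benini and Fagella proved that $\JJ$-stability is dense in natural families of meromorphic maps with finitely many singular values. We show that this property characterizes finite type. Every transcendental meromorphic function with infinitely many singular values has a one-parameter family of M\"obius post-compositions with no stable parameter, in which a generic map has infinitely many attracting cycles. For an entire function whose singular set is bounded and contains a continuum, density of stability fails in the full parameter space. Finally, we show that wandering domains occur in the Eremenko--Lyubich class for a classical special function. If $\gamma$ is the incomplete gamma function and $\alpha>0$ is Diophantine, then $z\mapsto\la\gamma(\alpha,e^z)$ has a wandering domain for a dense set of large $\la$.
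\end{abstract}

\maketitle

\section{Introduction}

A holomorphic family of maps is $\JJ$-stable at a parameter when the Julia set, together with the dynamics on it, can be followed holomorphically under perturbation. Ma\~n\'e, Sad and Sullivan \cite{MSS} and Lyubich \cite{Lyu} proved that stable parameters are dense in every holomorphic family of rational maps. Eremenko and Lyubich \cite{EL} obtained the same conclusion for entire functions of \emph{finite type}, those with finitely many singular values. Astorg, Benini and Fagella \cite{ABF} settled the case of finite type meromorphic functions, where cycles can also be lost through the essential singularity.

Density of stability is one of three theorems which make finite type maps resemble rational maps. The other two are the finiteness of the number of attracting cycles, which goes back to Fatou, and the absence of wandering domains \cite{Sul,EL,GK}. All three fail in dimension two. Newhouse \cite{New} found open sets of surface diffeomorphisms in which no map is stable and a generic map has infinitely many sinks, and Buzzard \cite{Buz} found such sets among polynomial automorphisms of $\C^2$. Wandering domains were later discovered in Newhouse domains \cite{CV,KS,BB}.

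It is natural to ask on which side the maps of one variable with infinitely many singular values lie. For stability, this question is raised in the introduction of \cite{ABF}, where two examples are given. The first is an entire function, built by interpolation and with no control on its singular set, whose translates are all unstable. The second is an unpublished example of Epstein and Rempe, with a bounded singular set and infinitely many attractors, which we know only from its description in \cite{ABF}. For wandering domains, Bishop \cite{Bis} used quasiconformal folding to construct an entire example with bounded singular set, and Mart\'i-Pete and Shishikura \cite{MS} obtained examples of finite order by quasiconformal surgery. Such examples leave open whether wild behaviour is confined to functions designed for the purpose.

We show here that it is not. The first two theorems break down in the parameter space of \emph{every} function of infinite type (Theorem A). Stability fails on an open part of that space for every entire function whose singular set is bounded and not totally disconnected (Theorem C). All three theorems fail together in a one-parameter family given by a classical formula (Theorem D).

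\subsection*{\large\bf Statement of results}

We write $S(f)$ for the closure of the set of critical and asymptotic values of $f$. When $f$ is entire and we discuss the \emph{Eremenko--Lyubich class} $\BB$, the point $\infty$ is left out of $S(f)$. Thus $\BB$ consists of the transcendental entire functions for which $S(f)$ is bounded.

\begin{defi}[Parameter space and natural families]
The \emph{parameter space} of a meromorphic function $f$ is the set of meromorphic functions $\phi\circ f\circ\psi^{-1}$, where $\phi,\psi$ are quasiconformal homeomorphisms of $\chat$ and $\psi(\infty)=\infty$. A \emph{natural family} in this space is a family $f_\la=\phi_\la\circ f\circ\psi_\la^{-1}$ in which $\phi_\la,\psi_\la$ depend holomorphically on a point $\la$ of a connected complex manifold.
\end{defi}

This is the notion used in \cite{ABF}, without the finite type assumption. All the natural families that we construct have the simplest possible form: $\psi_\la$ is the identity and $\phi_\la$ is a M\"obius transformation.

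\begin{thmA}[Converse Theorem]
Let $f$ be a transcendental meromorphic function with infinitely many singular values. Then there is a holomorphic family of M\"obius transformations $M_\la$, $|\la|>1$, such that the natural family $f_\la=M_\la\circ f$ has the following properties.
\begin{enumerate}[\rm(1)]
\item No parameter is $\JJ$-stable.
\item For a residual set of parameters, $f_\la$ has infinitely many attracting cycles.
\end{enumerate}
\end{thmA}

Nothing is assumed about the growth of $f$, the nature of its singularities, or the way in which its singular values accumulate. Hence the hypothesis of the main theorem of \cite{ABF} cannot be weakened at all.

\begin{corB}[Characterizations of finite type]
For a transcendental meromorphic function $f$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $f$ is of finite type.
\item $\JJ$-stability is dense in every natural family in the parameter space of $f$.
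\item Every such family has at least one $\JJ$-stable parameter.
\item For every M\"obius transformation $M$, the map $M\circ f$ has finitely many attracting cycles.
\end{enumerate}
\end{corB}

The families of Theorem A satisfy one persistent orbit relation. Our second result gives bifurcations which survive all small perturbations.

\begin{thmC}[Robust bifurcations]
Let $f\in\BB$, and assume that $S(f)$ contains a continuum with more than one point. Then there are an entire function $g$ in the parameter space of $f$ and $\varepsilon>0$ with the following property. Let $h=\phi\circ g\circ\psi^{-1}$ be entire, where $\phi,\psi$ are homeomorphisms of $\C$ which are $\varepsilon$-close to the identity in the spherical metric. Then a point of $S(h)$ escapes to infinity under $h$, and the family $\{e^th\}_{t\in\C}$ is not $\JJ$-stable at $t=0$.
\end{thmC}

In particular, neither stable nor hyperbolic maps are dense among the entire functions of the parameter space of $f$. Outside finite type, such a statement depends on the topology (see \cite[Remark 1.1]{DD}). Theorem C uses uniform closeness of $\phi$ and $\psi$, so it also applies to the finer topology which requires their dilatations to be small. An example of order one is $f(z)=e^z+e^{-\sqrt2z}$, whose critical values are dense in a circle.

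Our last result concerns the normalized incomplete gamma function in an exponential coordinate. For $\alpha>0$, let
\begin{equation}\label{eq:gamma}
F(z)=\frac{\gamma(\alpha,e^z)}{\Gamma(\alpha)}=\frac1{\Gamma(\alpha)}\int_{-\infty}^z\exp(\alpha t-e^t)\,dt .
\end{equation}
This entire function has no critical points, and $S(F)$ is the closure of $\{0\}\cup\{e^{2\pi i\alpha k}:k\in\Z\}$ (Lemma \ref{lem:sing}). Thus $F\in\BB$. If $\alpha$ is rational, then $F$ is of finite type, and the three classical theorems apply to the family $\{\la F\}$. Recall that $\alpha$ is \emph{Diophantine} if $\dist(q\alpha,\Z)\geq cq^{-\nu}$ for some $c,\nu>0$ and all integers $q\geq1$. Almost every number is Diophantine, and so is $\sqrt2$.

\begin{thmD}[Wandering domains]
Let $\alpha>0$ be Diophantine. There is $R>0$ such that the family $F_\la=\la F$, $|\la|>R$, has the following properties.
\begin{enumerate}[\rm(1)]
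\item No parameter is $\JJ$-stable.
\item For a residual set of parameters, $F_\la$ has infinitely many attracting cycles.
\item For a dense set of parameters, $F_\la$ has a wandering domain.
\end{enumerate}
\end{thmD}

To our knowledge, these are the first functions in $\BB$ with a wandering domain that are given, up to a multiplicative constant, in closed form. As in \cite{Bis,MS}, the wandering orbit alternates between expansion and very strong contraction near a singular value. In those papers the function is adjusted at each of the infinitely many passages. Here the function is fixed and only one complex parameter is available. The missing freedom comes from the choice of the next asymptotic value, and this is where the arithmetic of $\alpha$ enters. Density of wandering domains in a region of robust bifurcations is a one-dimensional counterpart of the results of \cite{KS,BB}.

One case remains undecided. When $S(f)$ is infinite and totally disconnected, Theorem A provides families without stable parameters, but we do not determine whether stability is dense in the full parameter space. Note also that $F$ has infinite order, and that the parameters in Theorem D(3) are obtained as limits.

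\subsection*{Structure of the paper}
Section \ref{sec:prel} contains background and two lemmas about arbitrary singular values. Theorem A and Corollary B are proved in Section \ref{sec:A}, by rescaling near a repelling fixed point. In Section \ref{sec:C} we force a continuum of singular values to meet the escaping set, which gives Theorem C. Section \ref{sec:D} is devoted to the incomplete gamma function and to Theorem D.

\section{Preliminaries}\label{sec:prel}

\subsection{Singular values and the class $\BB$}
We refer to \cite{Ber} for the iteration theory of meromorphic functions. A point lies outside $S(f)$ if and only if $f$ is a covering over some neighborhood of it. The Julia set $\JJ(f)\subset\chat$ contains $\infty$ and is the closure of the set of repelling periodic points. If $f$ has infinitely many poles, then prepoles are dense in $\JJ(f)$. For an entire function, an orbit which enters a periodic Fatou component is either bounded or tends to infinity.

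\begin{lem}[{\cite[Lemma 1 and Theorem 1]{EL}}]\label{lem:EL}
Let $h\in\BB$, and let $S(h)\cup\{h(0)\}\subset\D(0,\rho)$. Then
\[
\left|\frac{zh'(z)}{h(z)}\right|\geq\frac1{4\pi}\log\frac{|h(z)|}{\rho}\qquad\text{whenever }|h(z)|>\rho .
\]
Moreover, every point whose orbit tends to infinity belongs to $\JJ(h)$.
\end{lem}

\subsection{Holomorphic motions and $\JJ$-stability}
A family $\{f_\la\}$ is \emph{$\JJ$-stable} at $\la_0$ if, for $\la$ in a connected neighborhood $U$ of $\la_0$, there are bijections $H_\la:\JJ(f_{\la_0})\to\JJ(f_\la)$ which depend holomorphically on $\la$, conjugate $f_{\la_0}$ to $f_\la$, and satisfy $H_{\la_0}=\mathrm{Id}$. By the $\la$-lemma \cite{MSS}, the map $(\la,z)\mapsto(\la,H_\la(z))$ is continuous. It is proper, and so it is a homeomorphism onto its image. We have $H_\la(\infty)=\infty$, because $\infty$ is the only accumulation point of an infinite fiber of $f_\la$.

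For finite type maps, the next lemma is part of the proof of \cite[Theorem E]{ABF}. We need it for singularities of any kind.

\begin{lem}[Singular values follow the motion]\label{lem:follow}
Let $f_\la=M_\la\circ f$, where $M_\la$ is a holomorphic family of M\"obius transformations over a disk $U$, and suppose that a motion $H$ as above exists over $U$. Let $v\in S(f)$ and $x\in\JJ(f_{\la_0})$. If $M_\la(v)=H_\la(x)$ for one $\la\in U$, then this holds for all $\la\in U$.
\end{lem}

\begin{proof}
The holomorphic map $w(\la)=M_\la^{-1}(H_\la(x))$ takes the value $v$. Suppose that it is not constant. Then $w(U)$ is open, so it contains a critical or asymptotic value $v'$ of $f$. After a change of base point we may assume that $v'=w(\la_0)$. For every $\la$, the map $H_\la$ is a bijection from the discrete set $X=f^{-1}(v')$ onto $f^{-1}(w(\la))$.

Suppose that $v'=f(c)$ for a critical point $c$. For $\la\neq\la_0$ close to $\la_0$, the point $w(\la)$ has two distinct preimages which tend to $c$ as $\la\to\la_0$. Their images under $H_\la^{-1}$ lie in $X$ and tend to $c$. Hence both are eventually equal to $c$, a contradiction.

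Suppose now that $\beta(s)\to\infty$ is a curve with $f(\beta(s))\to v'$. Near $\la_0$ the map $w$ is a power map in suitable coordinates. So, for large $s$, there is a continuous curve $\la(s)\to\la_0$ with $w(\la(s))=f(\beta(s))$. The point $H_{\la(s)}^{-1}(\beta(s))$ moves continuously in $X$, and is therefore a constant $y\in\C$. Then $\beta(s)=H_{\la(s)}(y)\to y$, again a contradiction.
\end{proof}

\subsection{Points of small derivative}
A non-isolated asymptotic value need not have a logarithmic tract above it. The following lemma is our substitute. The idea of playing several disjoint inverse branches against each other is due to Rempe and Sixsmith \cite{RS}. We use the subharmonic Denjoy--Carleman--Ahlfors theorem \cite[Chapter 8]{Hay}: if $u$ is subharmonic in $\C$ and $\{u>0\}$ has at least $N\geq2$ components, then $\liminf_{r\to\infty}r^{-N/2}\max_{|z|=r}u(z)>0$.

\begin{lem}[Small derivatives]\label{lem:small}
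Let $f$ be a transcendental meromorphic function, and assume that $0$ is a non-isolated point of $S(f)$. Then there is a sequence $z_n\to\infty$ such that
\[
f(z_n)\neq0,\qquad f(z_n)\to0,\qquad \frac{z_n^2f'(z_n)}{f(z_n)}\to0 .
\]
\end{lem}

\begin{proof}
If nonzero critical values accumulate at $0$, take corresponding critical points. Otherwise, let $U$ be an arbitrarily small punctured disk about $0$ without critical values, and let $R>0$. It is enough to find a compact set $K\subset U$ such that the infimum of $|z^2f'(z)|$ on $f^{-1}(K)\cap\{|z|\geq R\}$ is zero.

Choose three points $s_i\in S(f)\cap U$ and $r>0$ such that the disks $\D(s_i,3r)$ have disjoint closures, contained in $U$. Since $f$ is not a covering over $\D(s_i,r)$, some germ $g_i$ of $f^{-1}$ at a point of this disk does not extend to the disk of radius $2r$ about that point. Let $\Delta_i$ be its disk of convergence, and let $p_i\in\partial\Delta_i$ be a point across which $g_i$ does not extend. Then $g_i(w)\to\infty$ as $w\to p_i$ in $\Delta_i$. Indeed, a finite cluster value would be a regular preimage of $p_i$, and the local inverse of $f$ there would extend $g_i$. Replacing $\Delta_i$ by a smaller disk tangent at $p_i$, we may assume that $|g_i|\geq R$. The three domains $\Omega_i=g_i(\Delta_i)$ are disjoint.

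Suppose that $|z^2f'(z)|\geq c>0$ on their union. Then $|(1/g_i)'|\leq1/c$, and so
\[
|1/g_i(w)|\leq|w-p_i|/c\qquad\text{for }w\in\Delta_i .
\]
Let $P_i$ be the Poisson kernel of $\Delta_i$ with pole at $p_i$, so that $0<P_i(w)\leq C/|w-p_i|$. Define $u=P_i\circ f$ on $\Omega_i$, and $u=0$ elsewhere. If $z\in\Omega_i$ tends to a finite boundary point, then $f(z)$ tends to a point of $\partial\Delta_i\setminus\{p_i\}$. Hence $u$ is continuous and subharmonic in $\C$. The set $\{u>0\}$ has three components, while $u(z)\leq C|z|/c$. This contradicts the Denjoy--Carleman--Ahlfors theorem. So we can take $K=\bigcup\overline{\Delta_i}$.
\end{proof}

\section{Families without stable parameters. Proof of Theorem A.}\label{sec:A}

The idea is to tie an accumulation point of $S(f)$ to a repelling fixed point of multiplier $\la$. Nearby singular values spend a long time $k$ near the fixed point. The place where they leave is governed by $\la^k$, so it can be prescribed by changing $\la$ by $O(1/k)$.

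\subsection{The family}
After post-composing $f$ with a M\"obius transformation, we may assume that $0$ is a non-isolated point of $S(f)$. Choose $a\in\C^*$ which is neither a critical value nor a Picard exceptional value, and two distinct preimages $p_0,p_1$ of $a$. Let $M_\la$ be the M\"obius transformation with
\[
M_\la(a)=p_0,\qquad M_\la(0)=p_1,\qquad M_\la'(a)=\la/f'(p_0),
\]
and let $f_\la=M_\la\circ f$. Then $p_0$ is a fixed point of $f_\la$ with multiplier $\la$, and $p_1$ is a regular preimage of $p_0$.

The map $\la\mapsto M_\la^{-1}(\infty)$ is injective. By Picard's theorem, $f_\la$ has infinitely many poles for all but at most two values of $\la$. Fix any other value $\la_0$ with $|\la_0|>1$. For $\la$ near $\la_0$, let $L_\la:\D(0,r)\to\C$ be a univalent linearizing map which depends holomorphically on $\la$:
\[
L_\la(0)=p_0,\qquad f_\la(L_\la(u))=L_\la(\la u)\quad\text{for }|\la u|<r .
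\]
Since prepoles accumulate at $p_0$, there are $u_*\in\D(0,r)\setminus\{0\}$ and $N\geq1$ with $f_{\la_0}^N(L_{\la_0}(u_*))=\infty$. The function
\[
G(\la,u)=1/f_\la^N(L_\la(u))
\]
is holomorphic near $(\la_0,u_*)$, and $G(\la_0,\cdot)$ has an isolated zero at $u_*$. For $(\la,w)$ near $(\la_0,0)$, put
\[
u(\la,w)=L_\la^{-1}\bigl(f_\la(M_\la(w))\bigr)=w\,c(\la,w).
\]
Here $c$ is holomorphic, and $c(\la_0,0)\neq0$ because $p_1$ is not critical.

\begin{lem}[Rescaling]\label{lem:rescale}
Let $w_n\to0$, with $w_n\neq0$. After passing to a subsequence, there are integers $k_n\to\infty$ and $\zeta_*\in\C$ with the following property. Write $\la=\la_0e^{\zeta/k_n}$. For $\zeta$ in a fixed neighborhood of $\zeta_*$ and $n$ large, we have $|\la|^{k_n}=O(1/|w_n|)$, and the functions
\[
G_n(\zeta):=G\bigl(\la,\la^{k_n}u(\la,w_n)\bigr)=1/f_\la^{N+k_n+1}(M_\la(w_n))
\]
converge uniformly to a holomorphic function with an isolated zero at $\zeta_*$.
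\end{lem}

\begin{proof}
Choose $k_n$ with $1\leq|\la_0^{k_n}w_n|<|\la_0|$, and pass to a subsequence such that $\la_0^{k_n}w_n\to b\neq0$. Then
\[
\la^{k_n}u(\la,w_n)\longrightarrow b\,c(\la_0,0)\,e^\zeta
\]
locally uniformly in $\zeta\in\C$. Choose $\zeta_*$ at which this limit equals $u_*$. For $\zeta$ near $\zeta_*$ and $n$ large, the points $\la^ju(\la,w_n)$, $0\leq j\leq k_n$, lie in $\D(0,r)$. This gives the second expression for $G_n$. The limit of $G_n$ is $G(\la_0,u_*e^{\zeta-\zeta_*})$.
\end{proof}

\subsection{Proof of Theorem A and Corollary B}

\begin{proof}[Proof of Theorem A]
(1) Stable parameters form an open set, so it is enough to show that $\la_0$ is not stable. Suppose that the Julia set moves holomorphically over a disk $U$ about $\la_0$. Apply Lemma \ref{lem:rescale} to a sequence of points $w_n\in S(f)$. By Hurwitz's theorem, for large $n$ the function $G_n$ has an isolated zero, and the corresponding parameter lies in $U$. At that parameter $M_\la(w_n)$ is a prepole, and so belongs to the Julia set. By Lemma \ref{lem:follow} it remains a prepole of the same order throughout $U$. Thus $G_n\equiv0$, a contradiction.

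(2) Let $z_n$ be given by Lemma \ref{lem:small}, and apply Lemma \ref{lem:rescale} to $w_n=f(z_n)$. Since $1/z_n\to0$, Hurwitz's theorem gives $\zeta_n\to\zeta_*$ with $G_n(\zeta_n)=1/z_n$. The parameters $\la=\la_0e^{\zeta_n/k_n}$ tend to $\la_0$. At such a parameter, $z_n$ is a fixed point of
\[
f_\la^{N+k_n+2}(z)=1/G\bigl(\la,\la^{k_n}u(\la,f(z))\bigr),
\]
with multiplier
\[
-z_n^2\cdot\partial_uG\cdot\la^{k_n}\cdot\partial_wu\cdot f'(z_n)=O\left(\frac{z_n^2f'(z_n)}{f(z_n)}\right)\longrightarrow0 .
\]
So $z_n$ lies on an attracting cycle. This cycle contains the distinct points $L_\la(\la^ju(\la,w_n))$, $0\leq j\leq k_n$, and so its period tends to infinity.

Attracting cycles persist under perturbation. Hence, for every $p$, the parameters with an attracting cycle of period at least $p$ form an open and dense subset of $\{|\la|>1\}$. The intersection of these sets is the required residual set.
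\end{proof}

\begin{proof}[Proof of Corollary B]
The implication (1)$\Rightarrow$(2) is \cite[Corollary F]{ABF}, and (2)$\Rightarrow$(3) is trivial. Every attracting cycle attracts a singular value, so (1)$\Rightarrow$(4). By Theorem A, each of (3) and (4) implies (1).
\end{proof}

\section{Robust bifurcations. Proof of Theorem C.}\label{sec:C}

We first give a criterion for instability in the class $\BB$. We then show that it can be met in a way which resists perturbation.

\subsection{Escaping singular values}
In the next two lemmas, $h\in\BB$, the number $\rho$ is as in Lemma \ref{lem:EL}, and $r_0=e^{200}\rho$.

\begin{lem}[Escape implies instability]\label{lem:unstable}
Suppose that $v\in S(h)$ satisfies $h^n(v)\to\infty$ and $|h^n(v)|\geq r_0$ for all $n\geq1$. Then $\{e^th\}$ is not $\JJ$-stable at $t=0$.
\end{lem}

\begin{proof}
Note that $v\neq0$, since $|h(0)|<\rho$. Let $z_n(t)=(e^th)^n(e^tv)$, $z_n=z_n(0)$ and $a_n=z_n'(0)/z_n$. Then $a_0=1$ and
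\[
a_{n+1}=1+b_na_n,\qquad\text{where } b_n=\frac{z_nh'(z_n)}{h(z_n)},\qquad |b_n|\geq\frac1{4\pi}\log\frac{|z_{n+1}|}\rho>15 .
\]
Inductively, $|a_{n+1}|\geq|b_n||a_n|/2$. Hence $|a_n|\geq7^n$, and
\begin{equation}\label{eq:fast}
|a_n|/\log|z_n|\longrightarrow\infty .
\end{equation}

Suppose that the Julia set moves by a holomorphic motion $H_t$ over a disk about $0$. We have $v\in\JJ(h)$ by Lemma \ref{lem:EL}, so $z_n(t)=H_t(z_n)$ by Lemma \ref{lem:follow}. Choose distinct points $x,y\in\JJ(h)\cap\C$ outside the orbit of $v$. The holomorphic functions
\[
u_n(t)=\frac{z_n(t)-H_t(x)}{H_t(y)-H_t(x)}
\]
omit $0$ and $1$. By Landau's inequality \cite{Hem}, $|u_n'(0)|\leq C|u_n(0)|\bigl(1+\bigl|\log|u_n(0)|\bigr|\bigr)$, with $C$ independent of $n$. Thus $a_n=O(\log|z_n|)$, contrary to \eqref{eq:fast}.
\end{proof}

We say that a compact set \emph{surrounds} a disk if the disk lies in a bounded component of its complement. The next proof is in the spirit of the usual constructions of fast escaping points \cite{Ere,BH}.

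\begin{lem}[Loops contain escaping points]\label{lem:loop}
Let $K\subset S(h)$ be compact, and suppose that $h(K)$ surrounds $\overline{\D(0,2r_0)}$. Then some $v\in K$ satisfies the assumptions of Lemma \ref{lem:unstable}.
\end{lem}

\begin{proof}
Let $M(r,\cdot)$ denote the maximum modulus, and write $M(r)=M(r,h)$. Since $K\subset\D(0,\rho)$, we have $M(\rho)\geq2r_0$.

Let $r\geq\rho$, and choose $z$ with $|z|=r$ and $|h(z)|=M(r)$. Consider the path which goes radially from $h(z)$ to $2h(z)$, and then once around the circle of radius $2M(r)$. Its length in the metric $|dw|/|w|$ is less than $7$. By Lemma \ref{lem:EL}, its lift starting at $z$ has length at most $28\pi/200<\log2$ in the same metric. Therefore
\begin{equation}\label{eq:circle}
h(\D(0,2r))\supset\{|w|=2M(r)\}\qquad\text{for all }r\geq\rho .
\end{equation}
In particular $M(2r)\geq2M(r)$, and hence $M(r)\geq2r$ for $r\geq\rho$. So the sequence $r_{n+1}=M(r_n)$ increases to infinity. By \eqref{eq:circle} and induction, $M(2r_0,h^n)\geq2r_n$.

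By the maximum principle, the compact sets $\{z\in h(K):|h^n(z)|\geq r_n\}$ are nonempty. They are nested, because $|w|<r_n$ implies $|h(w)|<r_{n+1}$. Take $v\in K$ with $h(v)$ in their intersection.
\end{proof}

\subsection{Proof of Theorem C}
A continuum of singular values may be an arc. To turn it into a loop, we bend it so that it crosses its own translate by $2\pi i$.

\begin{lem}\label{lem:V}
Let $E$ be a continuum in $\{x+iy:\bigl|x+|y|\bigr|\leq1,\ |y|\leq8\}$ which meets both $\{y\geq2\pi\}$ and $\{y\leq-2\pi\}$. Then $\exp(E)$ surrounds $\D(0,e^{-9})$.
\end{lem}

\begin{proof}
Both $E$ and $E+2\pi i$ contain a continuum which lies in the strip $0\leq y\leq2\pi$ and joins its two boundary lines. On the lower line, $E$ lies strictly to the right of $E+2\pi i$. On the upper line, it lies strictly to the left. So the two continua meet, and $\exp$ is not injective on $E$.

If $\exp(E)$ did not separate $0$ from $\infty$, it would carry a continuous branch of the logarithm. Then $w-\log e^w$ would be constant on $E$, and $\exp$ would be injective on $E$. Thus $\exp(E)$ separates $0$ from $\infty$. It also avoids $\D(0,e^{-9})$.
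\end{proof}

\begin{proof}[Proof of Theorem C]
By an orientation preserving real affine map, place the given continuum in the rectangle $|x|\leq1/2$, $|y|\leq7$, so that it meets both horizontal sides. Then apply the bi-Lipschitz map $x+iy\mapsto x-|y|+iy$. Call the composition $\phi_0$, and the resulting continuum $K$. By the measurable Riemann mapping theorem, there is a quasiconformal $\psi_0$ such that $f_1=\phi_0\circ f\circ\psi_0^{-1}$ is entire. Then $f_1\in\BB$ and $K\subset S(f_1)$.

Choose $R$ with $S(f_1)\cup\{f_1(0)\}\subset\D(0,R)$. Let $\Theta$ be a conformal map from $\{\re w>\log R\}$ onto a component of $\{|f_1|>R\}$ such that $f_1\circ\Theta=\exp$. For a large real number $s$, put
\[
a=\Theta'(s),\qquad b=\Theta(s),\qquad g=af_1+b,\qquad \rho=|a|R+|b| .
\]
Then $aK+b\subset S(g)$, and $S(g)\cup\{g(0)\}\subset\D(0,\rho)$.

Koebe's distortion theorem gives $C^{-1}s^{-3}\leq|\Theta'(s)|\leq Cs$. Hence $|b|=O(s^2)$ and $\rho/|a|=O(s^5)$. For $s$ large, therefore,
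\begin{equation}\label{eq:big}
\overline{\D(0,2e^{200}\rho)}\subset\D(b,|a|e^{s-9}).
\end{equation}
The same theorem shows that $\Theta^{-1}(aw+b)-s\to w$ locally uniformly in $\C$, as $s\to\infty$. Fix $s$ so large that \eqref{eq:big} holds and
\[
g(aw+b)=b+ae^{s}\exp(w+\eta_0(w))\qquad\text{for }w\in K,
\]
with $\eta_0$ continuous and $|\eta_0|\leq1/10$.

Now let $h=\phi\circ g\circ\psi^{-1}$ be as in the statement. Then $h\in\BB$, and $S(h)=\phi(S(g))$ contains $K_h=\phi(aK+b)$. If $\varepsilon$ is small enough, then $S(h)\cup\{h(0)\}\subset\D(0,\rho)$, and
\[
h(\phi(aw+b))=b+ae^s\exp(w+\eta(w))\qquad\text{for }w\in K,
\]
with $\eta$ continuous and $|\eta|\leq1/5$. Lemma \ref{lem:V} applies to $E=\{w+\eta(w):w\in K\}$. So $h(K_h)$ surrounds the disks in \eqref{eq:big}, and the theorem follows from Lemmas \ref{lem:loop} and \ref{lem:unstable}.
\end{proof}

\section{The incomplete gamma function. Proof of Theorem D.}\label{sec:D}

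\subsection{The function $F$}
Let $\alpha>0$, let $F$ be given by \eqref{eq:gamma}, and put $\omega=e^{2\pi i\alpha}$. From the integral we see that
\[
F(z+2\pi i)=\omega F(z),\qquad F'(z)=\exp(\alpha z-e^z)/\Gamma(\alpha),\qquad 0<F(0)<1,
\]
and that $F(z)\to0$ uniformly as $\re z\to-\infty$. The classical expansion
\[
\Gamma(\alpha)-\gamma(\alpha,u)=u^{\alpha-1}e^{-u}(1+O(1/u)),\qquad u\to\infty,\quad |\arg u|\leq\pi,
\]
(see \cite[\S8.11]{DLMF}) shows that, for $|\im z-2\pi k|\leq\pi$ and $x=\re z\to+\infty$,
\begin{equation}\label{eq:asymp}
F(z)=\omega^k-\frac{\exp\bigl((\alpha-1)z-e^z\bigr)}{\Gamma(\alpha)}\bigl(1+O(e^{-x})\bigr),
\end{equation}
uniformly in $k\in\Z$. Since $\cos1>1/2$, we obtain the following estimates when $x$ is large. If $|\im z-2\pi k|\leq1$, then
\begin{equation}\label{eq:contract}
|F(z)-\omega^k|\leq\exp(-e^x/2).
\end{equation}
If $\dist(\im z,\pi+2\pi\Z)\leq1$, then
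\begin{equation}\label{eq:expand}
e^x/2\leq\log|F(z)|\leq2e^x,\qquad F'(z)/F(z)=-e^z\bigl(1+O(e^{-x})\bigr).
\end{equation}

\begin{lem}[Singular set]\label{lem:sing}
$S(F)$ is the closure of $\{0\}\cup\{\omega^k:k\in\Z\}$.
\end{lem}

\begin{proof}
The points $0$ and $\omega^k$ are asymptotic values. Let $U$ be a disk at positive distance from all of them. Then $\re z$ is bounded below on $F^{-1}(U)$. We claim that $|F'|$ is bounded below on this set. In any vertical strip, this follows from the formula for $F'$. For large $\re z$, it follows from \eqref{eq:asymp}, which gives $|F'(z)|\sim|e^z||F(z)-\omega^k|$. Hence every germ of $F^{-1}$ continues along every segment in $U$, and $F$ is a covering over $U$.
\end{proof}

From now on $\alpha$ is Diophantine, so that $S(F_\la)=\{0\}\cup\{|z|=|\la|\}$. We use the following consequence: there is $c>0$ such that, for all large $N$,
\begin{equation}\label{eq:dense}
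\text{the arguments of }\omega^k,\ 0\leq k\leq N,\text{ are }N^{-c}\text{-dense modulo }2\pi .
\end{equation}
Indeed, Dirichlet's theorem gives a reduced fraction $p/q$ with $q\leq N$ and $|q\alpha-p|\leq1/N$. The Diophantine condition makes $q$ at least a fixed power of $N$. Each $k\alpha$ with $0\leq k<q$ is within $1/N$ of $kp/q$, and \eqref{eq:dense} follows.

Let $R$ be large, and fix any $\la_0=e^{\tau_0}$ with $|\la_0|>R$.

\begin{lem}[An escaping point on the circle]\label{lem:hair}
There is a point $z_0$ with $|z_0|=|\la_0|$ whose orbit $z_m=F_{\la_0}^m(z_0)$ remains in the half-strip
\[
V=\{\re z\geq|\la_0|/2,\ |\im z-\pi|\leq1/2\}.
\]
\end{lem}

\begin{proof}
Call a path in $V$ a \emph{crossing} if it joins the two horizontal sides. The circle $|z|=|\la_0|$ contains a crossing. By \eqref{eq:asymp} and \eqref{eq:expand}, the image of a crossing under $F_{\la_0}$ stays outside $\D(0,|\la_0|)$, and its argument changes by more than $4\pi$. So the image has a subpath in the closed right half-plane which joins the two imaginary half-axes. This subpath contains a new crossing. We obtain in this way nested closed arcs of the circle, and we take $z_0$ in their intersection.
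\end{proof}

\subsection{Stations and the key lemma}
We follow all the singular orbits at once by means of the entire functions
\[
Z_m(\tau,\sigma)=F_{e^\tau}^m(e^{\tau+\sigma}),\qquad\text{which satisfy}\quad Z_{m+1}=e^\tau F(Z_m).
\]
When $e^\sigma=\omega^k$, this is the orbit of the asymptotic value $\la\omega^k$ for the parameter $\la=e^\tau$. We write $\Delta(p,r)$ for the closed bidisk of radius $r$ about $p\in\C^2$. All the values of $\tau$ that occur below satisfy $|\tau-\tau_0|\leq1$.

\begin{defi}[Regularity]
Let $x\geq|\la_0|/2$, and let $D\in\C$ satisfy $|\la_0|\leq|D|\leq e^x$. We say that $Z_m$ is \emph{$(x,D)$-regular} on a set if, on that set,
\[
\left|\frac{\partial_\sigma Z_m}{D}-1\right|\leq x^{-1/2}\qquad\text{and}\qquad\left|\frac{\partial_\tau Z_m}{\partial_\sigma Z_m}-1\right|\leq\frac1{10}-\frac1x .
\]
\end{defi}

In the rest of this section, $o(1)$ and $O(\cdot)$ refer to $x\to\infty$, and depend on no other data except $\alpha$. Since $x\geq R/2$, each $o(1)$ is as small as we need once $R$ is large. For instance, regularity implies $|\partial_\tau Z_m/D-1|\leq1/8$.

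We will often solve equations as follows. Suppose that $\Phi$ is holomorphic and $|\Phi'/D-1|\leq1/8$ on the closed disk of radius $8|w-\Phi(\tau)|/(7|D|)$ about $\tau$. Then
\begin{equation}\label{eq:solve}
\Phi\text{ takes the value $w$ in this disk},
\end{equation}
because $t\mapsto t-(\Phi(t)-w)/D$ is a contraction of the disk into itself.

\begin{defi}[Station]
A \emph{station} $\st$ consists of integers $m,k\geq0$, a point $p=(\tau,\sigma)$, and numbers $x,D$, such that
\begin{enumerate}[\rm(1)]
\item $e^\sigma=\omega^k$ and $k\leq\exp(e^x/8)$;
\item $Z_m$ is $(x,D)$-regular on $\Delta(p,2/|D|)$;
\item $Z_m(p)\in x+i\pi+2\pi i\Z$.
\end{enumerate}
Its \emph{window} is the compact set of parameters $\{e^t:|t-\tau|\leq1/|D|\}$. For $\la$ in the window, we put
\[
B_\la(\st)=\{\la\omega^ke^s:|s|<\exp(-8e^x)\}.
\]
\end{defi}

Thus, at a station, the asymptotic value of index $k$ has reached the middle of an expanding strip, and the window lets us move it by a definite amount.

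\begin{lem}[Existence of stations]\label{lem:start}
There are stations with $x$ arbitrarily large, and with windows contained in arbitrarily small neighborhoods of $\la_0$.
\end{lem}

\begin{lem}[Key lemma]\label{lem:key}
Let $\st$ be a station.
\begin{enumerate}[\rm(a)]
\item There is a station $\st'$ with $x'\geq2x$, whose window lies in the window of $\st$, and such that for all $\la$ in the window of $\st'$,
\[
F_\la^{m+1}(B_\la(\st))\subset\{\re z>x\}\qquad\text{and}\qquad F_\la^{m+2}(B_\la(\st))\subset B_\la(\st').
\]
\item For some $\la$ in the window of $\st$, the map $F_\la$ has an attracting cycle which meets $\{\re z>x\}$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem D assuming Lemmas \ref{lem:start} and \ref{lem:key}]
(1) The point $z_0$ of Lemma \ref{lem:hair} belongs to $S(F_{\la_0})$. By \eqref{eq:expand}, it satisfies the assumptions of Lemma \ref{lem:unstable}, with $h=F_{\la_0}$ and $\rho=2|\la_0|$.

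(2) For each $n$, the parameters with an attracting cycle that meets $\{\re z>n\}$ form an open set. By Lemmas \ref{lem:start} and \ref{lem:key}(b), this set is dense in $\{|\la|>R\}$. Take the intersection over $n$.

(3) Start with a station $\st_0$ whose window is as close to $\la_0$ as we wish. Apply Lemma \ref{lem:key}(a) repeatedly to get stations $\st_j$, and let $\la$ be a common point of their nested windows. Put $B=B_\la(\st_0)$.

Infinitely many iterates of $F_\la$ map $B$ into the bounded set $\bigcup_jB_\la(\st_j)$. By Cauchy's estimate, $B$ contains no repelling periodic point, and so $B$ lies in the Fatou set. Orbits of points of $B$ do not tend to infinity. They are also unbounded, since $x_j\to\infty$. So they never enter a periodic Fatou component, and $B$ lies in a wandering domain.
\end{proof}

\subsection{Proof of Lemmas \ref{lem:start} and \ref{lem:key}}
Both proofs use the following computation.

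\begin{lem}[One more iterate]\label{lem:step}
Suppose that $Z_m$ is $(x,D)$-regular on $\Delta(p,1/|D|)$, and that $z=Z_m(p)$ satisfies $|\re z-x|\leq1/2$ and $\dist(\im z,\pi+2\pi\Z)\leq1/2$. Put $W=Z_{m+1}$ and $E=-e^zD$.
\begin{enumerate}[\rm(a)]
\item On $\Delta(p,200/|E|)$ we have
\[
\frac{e^x}4\leq\log|W|\leq4e^x,\qquad\frac{\partial_\sigma W}W=E(1+o(1)),\qquad\left|\frac{\partial_\tau W}{\partial_\sigma W}-1\right|\leq\frac1{10}-\frac1{2x}.
\]
In particular, $|\partial_\tau\log W/E-1|\leq1/8$ and $|E|=O(\log^2|W|)$ on this bidisk.
\item Let $q\in\Delta(p,100/|E|)$, $x'=\re W(q)$ and $D'=\partial_\sigma W(q)$. If $x'\geq|W(q)|^{1/2}$, then $x'\geq2x$, $|D'|\geq2|D|$, and $W$ is $(x',D')$-regular on $\Delta(q,20/|D'|)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $e^x|D|/2\leq|E|\leq2e^{2x}$. So $Z_m=z+O(e^{-x})$ on $\Delta(p,200/|E|)$, and \eqref{eq:expand} applies to $Z_m$ there. Part (a) follows, since $0\leq\re\tau\leq x$ and
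\[
\frac{\partial_\sigma W}W=\frac{F'(Z_m)}{F(Z_m)}\,\partial_\sigma Z_m,\qquad\frac{\partial_\tau W}W=1+\frac{F'(Z_m)}{F(Z_m)}\,\partial_\tau Z_m .
\]

In (b), we have $x'\geq\exp(e^x/8)\geq2x$ and $|D'|=|W(q)||E|(1+o(1))$. Hence $2|D|\leq|D'|\leq(x')^3\leq e^{x'}$. The radius $20/|D'|$ is smaller than $100/|E|$ by a factor $O(1/|W(q)|)$. By (a) and Cauchy's estimates, both $W$ and $\partial_\sigma W/W$ are constant on $\Delta(q,20/|D'|)$ up to a factor $1+O(1/|W(q)|)$. Since $|W(q)|\geq x'$, this gives the first inequality in the definition of regularity. The second follows from (a).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:start}]
Write the point of Lemma \ref{lem:hair} as $z_0=e^{\tau_0+\sigma_0}$, with $\sigma_0$ imaginary. Put $p_0=(\tau_0,\sigma_0)$, $x_m=\re z_m$ and $D_m=\partial_\sigma Z_m(p_0)$. The function $Z_0=e^{\tau+\sigma}$ is $(x_0,D_0)$-regular on $\Delta(p_0,20/|D_0|)$. By induction, using Lemma \ref{lem:step} with $p=q=p_0$, each $Z_m$ is $(x_m,D_m)$-regular on $\Delta(p_0,20/|D_m|)$. Moreover, $x_m$ and $|D_m|$ tend to infinity.

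Take $m$ large. By \eqref{eq:dense}, there are $k$ and $\sigma$ with
\[
e^\sigma=\omega^k,\qquad|\sigma-\sigma_0|\leq1/|D_m|,\qquad0\leq k\leq|D_m|^{1/c}\leq\exp(e^{x_m}/8).
\]
Then $Z_m(\tau_0,\sigma)$ is within distance $2$ of $x_m+i\pi$. By \eqref{eq:solve}, there is $\tau$ with $|\tau-\tau_0|\leq3/|D_m|$ and $Z_m(\tau,\sigma)=x_m+i\pi$. This defines a station, and its window shrinks to $\la_0$ as $m\to\infty$.
\end{proof}

In the proof of the key lemma, the current asymptotic value must land in the contracting strip of a new index $k'$, while the asymptotic value of index $k'$ arrives at a station. These two requirements seem circular, since the first one changes the parameter by an amount that depends on $k'$. But if the landing takes place at real part $Y$, then all heights up to $2\pi Y^{1/2}$ correspond to almost the same parameter. This leaves $Y^{1/2}$ candidates for $k'$, while the precision needed on the circle is only a negative power of $\log Y$.

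\begin{proof}[Proof of Lemma \ref{lem:key}]
Write $p=(\tau,\sigma)$ and $W=Z_{m+1}$.

\medskip
\emph{Step 1: sending the orbit to the positive real axis.}
For at least one choice of $y=\pm1/5$, the angle $\arg D+y$ is at distance at least $1/5$ from $\frac\pi2\Z$. By \eqref{eq:solve}, there is $\tau_1$ with $|\tau_1-\tau|\leq1/(4|D|)$ and $Z_m(\tau_1,\sigma)=Z_m(p)+iy$. We apply Lemma \ref{lem:step} at $p_1=(\tau_1,\sigma)$. Here $E=e^{x+iy}D$, so that
\begin{equation}\label{eq:oblique}
|\re E|\geq0.19\,|E|\qquad\text{and}\qquad|\im E|\geq0.19\,|E| .
\end{equation}
Applying \eqref{eq:solve} to $\log W$, we find $\tau_2$ with $|\tau_2-\tau_1|\leq4/|E|$ such that $Y:=W(\tau_2,\sigma)$ is real and positive. By Lemma \ref{lem:step}(a),
\begin{equation}\label{eq:Y}
\exp(e^x/4)\leq Y\leq\exp(4e^x),\qquad|E|=O(\log^2Y).
\end{equation}

\medskip
\emph{Step 2: landing in a prescribed contracting strip.}
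Let $k'$ be any integer with $0\leq k'\leq Y^{1/2}$. Again by \eqref{eq:solve}, there is $\tau_3$ with
\begin{equation}\label{eq:tau3}
W(\tau_3,\sigma)=Y+2\pi ik',\qquad|\tau_3-\tau_2|=O\bigl(Y^{-1/2}/|E|\bigr).
\end{equation}
Consider the parameters $\la=e^t$ for which
\begin{equation}\label{eq:landing}
|t-\tau_3|\leq\frac1{20\,Y|E|}.
\end{equation}
They lie in the window of $\st$. Let $|s|<\exp(-8e^x)$, so that $|s|<Y^{-2}$. Then
\[
|\log W(t,\sigma+s)-\log W(\tau_3,\sigma)|\leq\tfrac98|E|\bigl(|t-\tau_3|+|s|\bigr)\leq\frac1{10Y}.
\]
Hence $F_\la^{m+1}$ maps $B_\la(\st)$ into $\D(Y+2\pi ik',1)$, which lies in $\{\re z>x\}$. By \eqref{eq:contract},
\begin{equation}\label{eq:image}
F_\la^{m+2}(B_\la(\st))\subset\bigl\{\la\omega^{k'}e^s:|s|\leq2\exp(-e^{Y-1}/2)\bigr\}.
\end{equation}

The choice $k'=k$ is allowed, by \eqref{eq:Y} and the definition of a station. With this choice, $F_\la^{m+2}$ maps the topological disk $B_\la(\st)$ into a compact subset of itself. So it has an attracting fixed point there, and (b) is proved.

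\medskip
\emph{Step 3: choosing the next asymptotic value.}
For real $\theta$ with $|E\theta|\leq80$, Lemma \ref{lem:step}(a) gives
\[
W(\tau_2,\sigma+i\theta)=Y\exp(iE\theta+o(1)).
\]
Choose the sign of $\theta$ so that $\re(iE\theta)>0$, and let $|E\theta|$ run from $30$ to $80$. By \eqref{eq:oblique}, the modulus of $W$ stays between $250\,Y$ and $e^{81}Y$, while its argument changes by more than $2\pi$. So there is $\theta$ in this range with $\re W(\tau_2,\sigma+i\theta)=Y/2$.

By \eqref{eq:dense}, we can choose $0\leq k'\leq Y^{1/2}$ and $\sigma'$ with
\[
e^{\sigma'}=\omega^{k'},\qquad|\sigma'-(\sigma+i\theta)|\leq Y^{-c/2}.
\]
Let $\tau_3$ be given by Step 2 for this $k'$, and let $q=(\tau_3,\sigma')$. By \eqref{eq:Y} and \eqref{eq:tau3}, the distance from $q$ to $(\tau_2,\sigma+i\theta)$ is $o(1/|E|)$. Thus $q\in\Delta(p_1,100/|E|)$, and $W(q)=W(\tau_2,\sigma+i\theta)(1+o(1))$. Consequently
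\[
x':=\re W(q)=(\tfrac12+o(1))Y,\qquad200\,Y\leq|W(q)|\leq e^{82}Y .
\]

\medskip
\emph{Step 4: the new station.}
Lemma \ref{lem:step}(b) applies at $q$. It shows that $x'\geq2x$ and that $W$ is $(x',D')$-regular on $\Delta(q,20/|D'|)$, where $|D'|\geq100\,Y|E|$. By \eqref{eq:solve}, there is $\tau'$ with
\[
|\tau'-\tau_3|\leq4/|D'|,\qquad W(\tau',\sigma')\in x'+i\pi+2\pi i\Z .
\]
Since $k'\leq x'$, the data $m+1$, $k'$, $(\tau',\sigma')$, $x'$, $D'$ form a station $\st'$. Its window consists of parameters $e^t$ with $|t-\tau_3|\leq5/|D'|$. These satisfy \eqref{eq:landing}, so the conclusions of Step 2 hold for them. Finally, $x'\leq2Y/3$ gives
\[
2\exp(-e^{Y-1}/2)<\exp(-8e^{x'}).
\]
So the right-hand side of \eqref{eq:image} is contained in $B_\la(\st')$, and (a) is proved.
\end{proof}

\end{document}
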